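# The ground state of γ-deformed N=4 SYM at six loops and beyond the fishnet limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the operator $\mathrm{Tr}(\phi_1\phi_1)$ in planar γ-deformed N=4 super Yang-Mills theory, whose dimension is known to five loops from the Quantum Spectral Curve (QSC). We rewrite the QSC for this state as two coupled second-order difference equations and reduce the gluing conditions to a few Laurent coefficients. This gives the six-loop term in closed form for arbitrary twists. We also obtain the first correction in $g^2$ to the spectral equation of the bi-scalar fishnet theory, to all orders in the fishnet coupling. The calculation reproduces the five known orders and agrees with published numerical data.

## 1 Introduction

Integrability determines the spectrum of planar N=4 SYM at any coupling, most efficiently through the Quantum Spectral Curve [1]. The γ-deformation [2] tests how much of this survives without supersymmetry. It is described by a twisted version of the same equations [3].

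The simplest states are the vacua $\mathrm{Tr}\,\phi_1^J$. For $J\ge3$ their dimensions were found through double wrapping in [4]. For $J=2$ those formulas diverge, and the operator is sensitive to double-trace couplings [5]. Its dimension is known exactly in the fishnet limits [6–8], which have also been studied with the QSC [9, 10].

In the full gauge theory the best available result is due to Levkovich-Maslyuk and Preti [11]. They solved the QSC for this state to five loops, and numerically at finite coupling. They also proposed using the QSC to expand around the fishnet limit.

Here we go one loop further and carry out the first step of that expansion. We use the notation
$$
S_\pm=\sin\gamma^\pm,\quad \gamma^\pm=\mp\tfrac12(\gamma_2\pm\gamma_3),\quad a=S_+^2,\quad b=S_-^2,\quad \sigma=a+b,\quad p=ab .
$$
Our first result is
$$
\begin{aligned}
\Delta_\pm=2\pm8iS_+S_-g^2\Big\{&1-4\,[3\sigma\zeta_3+2p]\,g^4+32\,[4p\zeta_3+5\sigma\zeta_5]\,g^6\\
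&+8\,\big[28p^2+36p\sigma\zeta_3+20p(3\sigma-13)\zeta_5+9(3\sigma^2-20p)\zeta_3^2-245\sigma\zeta_7\big]g^8\\
&+128\,\big[189\sigma\zeta_9+28p(8-3\sigma)\zeta_7+9(38p-5\sigma^2)\zeta_3\zeta_5\\
&\qquad\quad-12p\sigma\zeta_3^2-2p(8p+15\sigma)\zeta_5-56p^2\zeta_3\big]g^{10}+O(g^{12})\Big\}.
\end{aligned}\tag{1.1}
$$
The last bracket is the new six-loop term. It vanishes in the fishnet limits, so they give no information on it.

The second result holds for $g\to0$ with $ag^2$, $bg^2$ and $s=(\Delta-2)/2$ fixed:
$$
s^2(s^2-1)\Big[1+32\sigma g^4\sum_{k\ge1}\frac{(-1)^{k-1}k}{(k^2-s^2)^2}\Big]-16g^2s^4\sum_{k\ge1}\frac1{k(k^2-s^2)}=16pg^4+O(g^4).\tag{1.2}
$$
In this limit $pg^4$ is of order one, and both sums enter at order $g^2$. The first sum is the fermionic kernel found in [8], while the second is new. Equation (1.2) fixes the terms of the two highest degrees in the twists throughout the perturbative series.

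We take the twisted QSC as given and assume, as in [11], that its coefficients are power series in $g^2$. The analogous scaling assumption for (1.2) is stated in section 5.

Section 2 recalls the facts we need about the theory, and section 3 reformulates the QSC. Sections 4 and 5 derive (1.1) and (1.2). Section 6 contains checks and section 7 concludes. The required sums are evaluated in the appendix.

## 2 The γ-deformed theory

The deformation multiplies the vertices of N=4 SYM by phases depending on $\gamma_1,\gamma_2,\gamma_3$. The dimension of $\mathrm{Tr}(\phi_1\phi_1)$ depends on them only through $a$ and $b$. The associated double-trace coupling has a quadratic beta function, whose discriminant is proportional to $(\Delta-2)^2$ [12]. The signs in (1.1) label its two complex fixed points.

Set $\varepsilon=g^2$. The bi-scalar fishnet theory arises when $a\varepsilon$ and $b\varepsilon$ are fixed, and there $s^2(s^2-1)=16p\varepsilon^2$ [7]. If instead $a\varepsilon^2$ and $b$ are fixed, one obtains the fishnet theory with fermions. Its spectral equation [8] reads
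$$
s^2(s^2-1)\Big[1+32a\varepsilon^2\sum_{k\ge1}\frac{(-1)^{k-1}k}{(k^2-s^2)^2}\Big]=16p\varepsilon^2 .\tag{2.1}
$$
Below we take $a\ne b$ and $p\neq0$. The final formulas extend to the remaining values by continuity.

## 3 Quantum Spectral Curve

We use $v=-iu$ and the rescaled Zhukovsky variable $w$, with $v=w-\varepsilon/w$. Continuation through the cut sends $w\to-\varepsilon/w$ and is denoted by a tilde. A hat denotes the exchange $a\leftrightarrow b$. With $Df(v)=f(v+1)$, we write
$$
\delta=D-1,\qquad \partial=\tfrac12(D-D^{-1}),\qquad \nabla=D-2+D^{-1},\qquad \mathcal Sf=\sum_{n\ge1}f(v+n).
$$

The input from [3, 9, 11] is the following. The functions $\Omega^\pm_m=Q_{m|i}(u\pm i/2)$ obey
$$
\Omega_m^+-\Omega_m^-=\mathbf P_m\mathbf Q_i,\qquad \mathbf Q_i=-\mathbf P^m\Omega_m^\pm ,\tag{3.1}
$$
and $\Omega^+$ is regular on the cut. The $\mathbf P$'s have one short cut. Four of them decay, and by parity they take the form
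$$
\mathbf P_{1,2}\propto e^{\mp i\Theta}/Z,\qquad \mathbf P^{3,4}\propto e^{\pm i\hat\Theta}/\hat Z,\qquad \Theta=\theta v+G,\quad\theta=2\gamma^+ .\tag{3.2}
$$
Here $Z=w+O(1/w)$ and $G=O(1/w)$ are odd. The other four grow linearly, apart from their twist factors.

The $\mathbf Q_i$ have pure asymptotic expansions starting with $v^{1\pm s}$ and $v^{2\pm s}$. Raising their index amounts to relabelling and exchanging $a\leftrightarrow b$. If $Q(v;s)$ is the solution behaving as $v^{1+s}$, two of the gluing conditions are
$$
\tilde Q(v;s)\propto\hat Q(-v;-s)\qquad\text{for both signs of }s.\tag{3.3}
$$

### 3.1 Second-order form

For an auxiliary angle $\Phi$, define
$$
\psi^\pm(\Phi)\propto e^{i\Phi}\Omega_1^\pm-e^{-i\Phi}\Omega_2^\pm,\qquad \chi^\pm(\Phi)\propto e^{i\Phi}\Omega_3^\pm+e^{-i\Phi}\Omega_4^\pm .
$$
In a suitable normalization, (3.1) gives $\psi^+(\Phi)-\psi^-(\Phi)=\varphi\sin(\Phi-\Theta)/\sin\theta$, where $\varphi=Q/Z$. At $\Phi=\Theta$ the two functions thus have a common value $\psi$, and their slopes $y^\pm=\sin\theta\,\partial_\Phi\psi^\pm$ differ by $\varphi$.

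Since $\Omega^+(v)=\Omega^-(v+1)$, the sinusoid $\psi^+(\Phi)$ passes through $\psi(v)$ at $\Theta(v)$ and through $\psi(v+1)$ at $\Theta(v+1)$. Hence
$$
y^\pm=\pm\frac{\sin\theta}{\sin\Theta_\pm}\big[\psi(v\pm1)-\psi(v)\cos\Theta_\pm\big],\qquad \Theta_\pm=\pm[\Theta(v\pm1)-\Theta(v)].\tag{3.4}
$$
Define operators $K$ and $W$ by $(K+4a)\psi=y^+-y^-$ and $W\psi=\frac12(y^++y^-)$. Put $h=\sin G/\sin\theta$ and $H=2ah$. To first order in $h$,
$$
K=\nabla+\partial h\nabla-\nabla h\partial+2[\partial,H],\qquad W=\partial+O(h).
$$

Let $\chi^\pm$ and $\hat y^\pm$ be the values and slopes of the second pair at $\Phi=\hat\Theta$. The rest of (3.1) becomes
$$
Z\hat Z\varphi=\mathsf A\psi+Ey^\pm+\chi^\pm,\qquad \hat y^+-\hat y^-=\hat{\mathsf A}\varphi .\tag{3.5}
$$
The one-cut functions $\mathsf A,\hat{\mathsf A}\sim v^2$ (even) and $E\sim v$ (odd) encode the growing $\mathbf P$'s.

It is convenient to remove the growing parts. The unrotated values and slopes, taken at $\Phi=\theta v$ and $\hat\theta v$, propagate from $v$ to $v+1$ by constant matrices. For $a\ne b$ these matrices have no common eigenvalue. Any polynomial mixing of the first pair into the second can therefore be produced by a polynomial change of basis.

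We use this freedom to add a jump $\Pi\cdot(\psi,y)$ to $(\hat y,-\chi)$, applied half before and half after the jump (3.5). In the unrotated bases $\Pi$ is a polynomial matrix $\Pi^0$, with $\Pi^0_{11}=0$ and off-diagonal entries of order $h$. To first order,
$$
\Pi_{00}=\Pi^0_{00},\qquad \Pi_{01}=\Pi^0_{01}-h\Pi^0_{00},\qquad \Pi_{10}=\Pi^0_{10}-\hat h\Pi^0_{00},\qquad \Pi_{11}=0.\tag{3.6}
$$

Now set $Y=Z\hat Z-\Pi_{11}/4$, $U=1/Y$, $\mathsf A=4aY+A$ and $\chi=\frac12(\chi^++\chi^-)$. Applying (3.4) to both pairs gives the exact system
$$
\begin{aligned}
K\psi&=UX,\qquad X\equiv(A+EW)\psi+\chi,\\
\hat K\chi&=(\hat A+\hat W^tE)UX+\big(N+FW+\hat W^t\hat F+\hat W^t\Pi_{11}W\big)\psi .
\end{aligned}\tag{3.7}
$$
Here $t$ denotes transposition, with $D^t=D^{-1}$, and
$$
N=16pY+4bA+4a\hat A+\Pi_{00},\qquad F=4bE+\Pi_{01},\qquad \hat F=4aE+\Pi_{10}.\tag{3.8}
$$
The Q-function has two equivalent forms:
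$$
Q=4aZ\psi+ZUX=4aZ\psi+\hat Z^{-1}\big[(A+\tfrac12\hat F)\psi+(E+\tfrac12\Pi_{11})(y^+-2a\psi)+\chi^+\big].\tag{3.9}
$$
We will express it through $\vartheta=\psi^+(\theta v)$, which is regular on the cut. The unrotated value and slope jump by $-h\varphi$ and $\varphi\cos G$, so
$$
\psi=(\cos G+H)\vartheta+h\,[\delta\vartheta+D(h\varphi)],\qquad(\nabla+4a)\vartheta=\varphi\cos G-(\delta+2a)(h\varphi).\tag{3.10}
$$

### 3.2 Asymptotics

Eliminating $\chi$ gives a fourth-order equation, whose solutions must behave as $v^{\pm s}$ and $v^{1\pm s}$. It therefore cannot contain the terms $v^2$, $v^2\partial_v^2$, $v\partial_v$ or $1$. These are four linear conditions on the five non-decaying coefficients of $\mathsf A,\hat{\mathsf A},E$. For $a\ne b$ they leave one free parameter.

We realize this family by choosing $\Pi^0$ so that $N,F,\hat F$ decay, with $E\to0$ and $A,\hat A\to c$ at infinity. This choice respects $a\leftrightarrow b$.

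For one-cut functions such as $H,A,E,N,F$, a subscript $n$ denotes the coefficient of $w^{-n}$. We also write $Z=w+z_2/w+\dots$. Insert $\psi\sim v^\mu$ and put $x=\mu(\mu-1)$. Dropping $\Pi_{11}$, which is negligible in both regimes below, we find
$$
(x-2\hat H_1)(x-2H_1-c)=c\,(x-2H_1)+N_2+\hat F_1+(F_1-\hat F_1)\mu .
$$
The required exponents are symmetric under $\mu\to1-\mu$, so $F_1=\hat F_1$. They also fix $N_2$ and $c=s^2-H_1-\hat H_1$. For $\mu=s$ the limits of $X/\psi$ and $\chi/\psi$ at infinity are
$$
V=s^2-s-2H_1,\qquad \lambda=V-c=-s+\hat H_1-H_1 .\tag{3.11}
$$
From now on hatted solutions are taken at $-s$. In particular, $\hat V=s^2+s-2\hat H_1=c-\lambda$.

### 3.3 Gluing

A function regular at $v=0$, with Taylor coefficients $f^{[k]}$, has the Laurent expansion
$$
f=f_0+\sum_{n\ge1}f_n\big[w^n+(-\varepsilon/w)^n\big],\qquad f_n=\sum_{k\ge0}\binom{n+2k}{k}(-\varepsilon)^kf^{[n+2k]} .\tag{3.12}
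$$
Let $\ell=\log\vartheta$ and $M(v)=\ell(v)-\hat\ell(-v)$, and define
$$
\mathcal P=\frac Q\vartheta\exp\Big[\sum_{n\ge1}M_n(-\varepsilon/w)^n\Big]=\sum_{n\in\mathbb Z}\mathcal P_nw^n .
$$
Splitting $e^M$ into positive and negative powers of $w$ turns (3.3) into $\tilde{\mathcal P}(w)\propto\hat{\mathcal P}(-w)$. Thus $\mathcal P_{-n}=\alpha\,\varepsilon^n\hat{\mathcal P}_n$ for a constant $\alpha$. Eliminating $\alpha$ gives
$$
\mathcal P_{-1}\hat{\mathcal P}_{-1}=\varepsilon^2\mathcal P_1\hat{\mathcal P}_1,\qquad \mathcal P_{-n}=\varepsilon^{n-1}\mathcal P_{-1}\hat{\mathcal P}_n/\hat{\mathcal P}_1\quad(n\ge2).\tag{3.13}
$$
The first relation is the spectral equation. The others determine the one-cut functions.

## 4 Weak coupling solution and results

Here $a$ and $b$ are fixed and $s=O(\varepsilon)$. We split each quantity as $f^e+sf^o$, where $f^e$ and $f^o$ are functions of $s^2$. The sign $\simeq$ means that both are correct up to $O(\varepsilon^6)$.

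The even and odd parts of the $n$-th condition in (3.13) fix $(A_{n-1},\hat z_{n-1})$ for odd $n$, and $(\hat F_{n-1},\hat H_{n-1})$ for even $n$. Other unknowns enter with extra powers of $\varepsilon$ or with a higher index, which in the ansatz of [11] means a higher order. The series solution is therefore unique, and it suffices to verify that the following orders reproduce themselves:
$$
\begin{gathered}
h_1=O(\varepsilon^3),\qquad z_2,A_2,E_1=O(\varepsilon^4),\qquad h_3,E_3,\ H_1-\hat H_1=O(\varepsilon^5),\\
H_3\simeq\hat H_3,\qquad A_2\simeq\hat A_2,\qquad F\simeq\hat F\simeq0 .
\end{gathered}\tag{4.1}
$$
All higher coefficients are $O(\varepsilon^6)$. In particular, we may linearize in $h$ and set $N\simeq N_2U$.

### 4.1 Solving the difference equations

Decay of $N$ gives $\Pi^0_{00}=-16p(v^2+2\varepsilon)-4\sigma c+O(\varepsilon^4)$. Equations (3.6) and (3.8) then give $F/b\simeq\hat F/a$, so $F_1=\hat F_1$ forces $F_1\simeq0$. The gluing conditions will confirm that $F_3\simeq0$. Solving $F\simeq0$ for $E$, with $v^2+2\varepsilon=w^2+\varepsilon^2/w^2$, yields
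$$
E\simeq-\frac{2\varepsilon H_1+2H_3+s^2(h_1+\hat h_1)}w-\frac{2\varepsilon^2H_1}{w^3}.\tag{4.2}
$$

Put $\chi=\lambda\psi+\chi'$ and $\mathcal E=E+\lambda(\hat h-h)$. Subtracting $\lambda$ times the first equation in (3.7) from the second gives
$$
\nabla\big[\chi'-\lambda(\hat h-h)\partial\psi\big]\simeq-V\partial(\mathcal EU\psi)+\hat VU(E\partial\psi+\chi')+2\lambda\big([\partial,H-\hat H]+(H_1-\hat H_1)U\big)\psi .
$$
The right side decays as $v^{s-4}$. We can therefore invert $\nabla$ with the convergent sums
$$
\nabla^{-1}f=\sum_{n\ge1}nf(v+n),\qquad\nabla^{-1}\partial f=-\tfrac12f-\mathcal Sf ,
$$
and no inverse powers of $s$ arise. Using $\partial\psi=\delta\psi-\frac12\nabla\psi$ and writing $d=\delta\vartheta/\vartheta$, we get
$$
X\simeq V\psi+\big[A_2/w^2+\mathcal Ed+\lambda(\hat H-H)+\rho\big]\vartheta ,
$$
$$
\rho\simeq-s\,\mathcal S(EU)+s^2(\hat h_1-h_1)\,\mathcal Sv^{-3}+s\,r(v).
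$$
The function $\rho$ is regular at $v=0$. The remainder $r=O(\varepsilon^5)$ is linear in $h-\hat h$ and $H-\hat H$. It is odd under $a\leftrightarrow b$ and will cancel. The coefficients we need follow from (4.2) and (3.12):
$$
\begin{aligned}
\rho_0&\simeq\zeta_3s^2(\hat h_1-h_1)+s\big[(2\varepsilon\zeta_3-28\varepsilon^2\zeta_5)H_1+2\zeta_3H_3+\zeta_3s^2(h_1+\hat h_1)+r_0\big],\\
\rho_1^o&=-6\varepsilon\zeta_4H_1+O(\varepsilon^5),\qquad \rho_2^e\simeq6\zeta_5s^2(\hat h_1-h_1).
\end{aligned}\tag{4.3}
$$

Equations (3.9) and (3.10) now give
$$
\frac Q\vartheta\simeq\Big(4aZ+\frac V{\hat Z}\Big)(1+H)+\frac{A_2}{w^3}+\frac{\lambda(\hat H-H)+\rho}w+\Big[2H_1-\frac{2\varepsilon H_1+\hat V\hat h_1}{w^2}-\frac{2\varepsilon^2H_1}{w^4}\Big]d .\tag{4.4}
$$
They also give a single equation for $\vartheta$,
$$
\nabla\vartheta=\big[VU-2(\delta H)(1+d)+A_2w^{-4}+s\,\delta(hU)\big]\vartheta ,\tag{4.5}
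$$
which is valid up to $O(\varepsilon^5)+sO(\varepsilon^4)$. We solve it in the appendix. To the orders needed, the result is
$$
\begin{aligned}
M_1^e={}&2s^2\big[2\zeta_3-\varepsilon(35\zeta_5+4\zeta_2\zeta_3)+\varepsilon^2(504\zeta_7+70\zeta_2\zeta_5+44\zeta_3\zeta_4)\big]\\
&+4\zeta_5s^4+(4\zeta_2-56\varepsilon\zeta_4)H_1-8\zeta_4A_2,\\
M_2={}&-2s\big[\kappa+16\zeta_4(H_1-4\varepsilon s^2\zeta_3)+3\zeta_5(h_1+\hat h_1)\big],\\
M_3={}&s^2(6\zeta_5+8\zeta_2\zeta_3),\qquad M_4=-2sk_4,\\
d_0={}&s(\zeta_2-8\varepsilon\zeta_4)+s^2(3\zeta_3-\zeta_2),\\
d_1={}&s(20\varepsilon\zeta_5-2\zeta_3)+s^2(2\zeta_3-8\zeta_4),\qquad d_3=-4s\zeta_5 ,
\end{aligned}\tag{4.6}
$$
where
$$
k_2=3\zeta_3-40\varepsilon\zeta_5+490\varepsilon^2\zeta_7-6048\varepsilon^3\zeta_9,\qquad k_4=5\zeta_5-112\varepsilon\zeta_7,
$$
$$
\kappa=k_2+s^2\big(\tfrac{15}2\zeta_5-168\varepsilon\zeta_7\big).
$$
The odd part $M_1^o=O(\varepsilon^3)$ does not contribute.

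### 4.2 Imposing the gluing conditions

Multiplying (4.4) by the exponential in the definition of $\mathcal P$ gives
$$
\begin{aligned}
\mathcal P_1&\simeq4a+2H_1d_1-(2\varepsilon H_1+\hat V\hat h_1)d_3-2\varepsilon^2H_1d_5+\rho_2,\\
\mathcal P_{-1}&\simeq V+4a(z_2+\varepsilon^2M_2)-(4\varepsilon H_1+\hat V\hat h_1)d_1-2\varepsilon^2H_1d_3+\rho_0,\\
\mathcal P_{-2}&\simeq V(H_1-\varepsilon M_1)+\lambda(\hat H_1-H_1)+4a(H_3-\varepsilon^3M_3)-(2\varepsilon H_1+\hat V\hat h_1)d_0-\varepsilon\rho_1,\\
\mathcal P_{-3}&\simeq A_2+V(\varepsilon^2M_2-\hat z_2)+4a\varepsilon^4M_4,\\
\mathcal P_{-4}&\simeq V(H_3-\varepsilon^3M_3)-2\varepsilon^2H_1d_0+\tfrac12\hat F_3 .
\end{aligned}\tag{4.7}
$$
In the last line we have restored $\hat F_3$, which enters $X$ through the term $\frac12\hat F\psi$. The cross term $(H_1-\varepsilon M_1)\varepsilon^2M_2$ is negligible, because $H_1-\varepsilon M_1=O(\varepsilon^4)$ by (4.9) below.

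For $n\ge2$ we have $\hat{\mathcal P}_n=sO(\varepsilon^3)+O(\varepsilon^5)$, so (3.13) reduces to $\mathcal P_{-n}\simeq0$. The conditions with $n\geq5$ only set the higher coefficients to $O(\varepsilon^6)$. The even and odd parts of $n=3,4$ give
$$
\begin{gathered}
A_2\simeq-2\varepsilon^2s^2k_2,\qquad z_2\simeq2\varepsilon^2(s^2-2H_1)k_2+8b\varepsilon^4k_4,\\
\hat F_3\simeq0,\qquad H_3\simeq\varepsilon^3M_3-2\varepsilon^2\zeta_2H_1 .
\end{gathered}\tag{4.8}
$$
The odd part of $n=2$ gives
$$
\hat H_1\simeq\varepsilon M_1^e-\varepsilon(2\zeta_2-22\varepsilon\zeta_4)H_1-3\zeta_3s^2\hat h_1 .\tag{4.9}
$$
When we iterate this relation and its hatted partner, all even zeta values cancel:
$$
H_1\simeq\varepsilon s^2\big(4\zeta_3-70\varepsilon\zeta_5+1008\varepsilon^2\zeta_7+4s^2\zeta_5\big)-3\zeta_3s^2h_1,\qquad H_3\simeq6\varepsilon^3s^2\zeta_5 .\tag{4.10}
$$
These expressions confirm (4.1).

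### 4.3 Weak coupling results

Write $\mathcal P_{-1}=P(\tau-s)$ and $\mathcal P_1^e=4a(1+q)$, with $P,\tau,q$ functions of $s^2$. At leading order (3.13) gives $s^2=-16p\varepsilon^2$, which we may use inside the highest-order terms. Substitution into (4.7) yields
$$
\begin{aligned}
P\simeq{}&1+8a\varepsilon^2\kappa+24a\varepsilon^2\zeta_5(h_1+\hat h_1)-(10\varepsilon\zeta_3-100\varepsilon^2\zeta_5)H_1\\
&-2\zeta_3H_3-s^2\big[\zeta_3(h_1+\hat h_1)+8\zeta_4\hat h_1\big]-r_0,\\
\tau\simeq{}&s^2-2H_1+32p\varepsilon^4k_4+\zeta_3s^2(3\hat h_1-h_1),\\
q\simeq{}&(2\zeta_3-8\zeta_4)s^2h_1-4b\varepsilon^2\zeta_5(10\hat h_1-6h_1).
\end{aligned}\tag{4.11}
$$

We multiply the first relation in (3.13) by its counterpart at $-s$ and take the square root, fixing the sign at leading order. The odd part of $\mathcal P_1$ then enters only quadratically and drops out:
$$
-\frac{16p\varepsilon^2}{s^2}=\Big(1-\frac{\bar\tau^2}{s^2}\Big)\mathcal D+O(\varepsilon^6),\qquad \bar\tau=\frac{\tau+\hat\tau}2,\quad \mathcal D=\frac{P\hat P}{(1+q)(1+\hat q)} .\tag{4.12}
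$$
The terms containing $r_0$ and $\zeta_4$ cancel in $\mathcal D$, which becomes
$$
\mathcal D\simeq(1+8a\varepsilon^2\kappa)(1+8b\varepsilon^2\kappa)-(20\varepsilon\zeta_3-264\varepsilon^2\zeta_5)H_1-4\zeta_3H_3-4\zeta_3s^2(h_1+\hat h_1).
$$
Using (4.10) and its consequence $h_1+\hat h_1=-32\sigma\zeta_3\varepsilon^3+O(\varepsilon^4)$, we obtain
$$
\begin{aligned}
\mathcal D&\simeq1+8\sigma\varepsilon^2\kappa-s^2\big(116\varepsilon^2\zeta_3^2-3392\varepsilon^3\zeta_3\zeta_5-128\sigma\varepsilon^3\zeta_3^2\big),\\
\bar\tau&\simeq s^2\big(1-8\varepsilon\zeta_3+130\varepsilon^2\zeta_5-1792\varepsilon^3\zeta_7-8\varepsilon s^2\zeta_5-128\sigma\varepsilon^3\zeta_3^2\big).
\end{aligned}\tag{4.13}
$$
Iterating (4.12) gives $-16p\varepsilon^2/s^2=1+\sum_{k=2}^5C_k\varepsilon^k+O(\varepsilon^6)$, with
$$
\begin{aligned}
C_2&=24\sigma\zeta_3+16p,\qquad C_3=-256p\zeta_3-320\sigma\zeta_5,\\
C_4&=3920\sigma\zeta_7+p\,(4160\zeta_5+2880\zeta_3^2-960\sigma\zeta_5-256p),\\
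C_5&=-48384\sigma\zeta_9+4096p^2(2\zeta_3+\zeta_5)\\
&\quad-16p\,(3584\zeta_7+5472\zeta_3\zeta_5+384\sigma\zeta_3^2-1344\sigma\zeta_7).
\end{aligned}
$$
The inverse square root of this series is the curly bracket in (1.1). Its six-loop coefficient is $-\frac12C_5+\frac34C_2C_3$.

## 5 Expansion around the fishnet limit

We now keep $a\varepsilon$, $b\varepsilon$ and a generic $s$ fixed. We assume that the coefficient of $w^{-n}$ in $H$, $Z/w$, $A$, $E/w$ and their hatted partners is $O(\varepsilon^n)$. This is the scaling of the exponential in $\mathcal P$, and the gluing conditions reproduce it. It implies $h=O(\varepsilon^2)$ and $\cos G+H=e^H+O(\varepsilon^3)$.

At leading order $K=\hat K=\nabla$, $U=v^{-2}$ and $N=N_2U$. The system (3.7) then factorizes, as the fishnet Baxter equation does in [9], and $\nabla\vartheta=s(s-1)\vartheta/v^2$. Equation (A.1) gives
$$
M_1=4\sum_{k\ge1}\frac{s^2}{k(k^2-s^2)},\qquad M_2=-8s\sum_{k\ge1}\frac{(-1)^{k-1}k}{(k^2-s^2)^2}.\tag{5.1}
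$$

To find $H_1$ and $z_2$ we use the second form of (3.9). As in (3.10), $\chi^+=(\cos\hat G+\hat H)\xi+\hat h\xi'$, where $\xi=\lambda\vartheta+O(\varepsilon)$ and $\xi'=O(1)$ are regular. Also $y^+-2a\psi=O(1)$. Therefore
$$
\mathcal P_{-2}=c\,(H_1-\varepsilon M_1)+\lambda(\hat H_1-\varepsilon M_1)+\tfrac12\hat F_1+O(\varepsilon^2).
$$
Since $\hat{\mathcal P}_1\sim1/\varepsilon$ and $\hat{\mathcal P}_n=O(\varepsilon)$ for $n\geq2$, equation (3.13) requires $\mathcal P_{-n}=O(\varepsilon^{n+1})$. The odd part of $\mathcal P_{-2}$ and its hatted partner then give $H_1=\hat H_1=\varepsilon M_1$ up to $O(\varepsilon^2)$.

The next coefficient is
$$
\mathcal P_{-3}=A_2+(s^2-s)(\varepsilon^2M_2-\hat z_2)+O(\varepsilon^3).
$$
Its odd part gives $z_2=\hat z_2=-s\varepsilon^2M_2$ up to $O(\varepsilon^3)$.

Equations (3.6) and (3.8), together with $F_1=\hat F_1$, imply $F_1=O(H_1-\hat H_1)+O(\varepsilon^2)=O(\varepsilon^2)$. The terms that spoil factorization in (3.7) are
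$$
K-\hat K,\quad E,\quad F,\quad\hat F,\quad\Pi_{11},\quad A-c,\quad\hat A-c,\quad N-N_2U,
$$
and all of them are now $O(\varepsilon^2)$. Hence $X=V\psi+O(\varepsilon^2)$. The first form of (3.9) gives $\mathcal P_1=4a+O(\varepsilon)$ and
$$
\mathcal P_{-1}=V+4a(z_2+\varepsilon^2M_2)+O(\varepsilon^2)=(s^2-s)\Big(1-\frac{4a\varepsilon^2M_2}s\Big)-2\varepsilon M_1+O(\varepsilon^2).
$$
The hatted coefficients follow from $a\to b$ and $s\to-s$. The spectral equation in (3.13) becomes
$$
s^2(s^2-1)\Big(1-\frac{4\sigma\varepsilon^2M_2}s\Big)-4\varepsilon s^2M_1=16p\varepsilon^2+O(\varepsilon^2).
$$
With (5.1), this is (1.2).

## 6 Comparison with earlier results

**Perturbative data.** The first five orders of (1.1) coincide with those of [11], which were not used in the derivation. We can also test an intermediate quantity. Equations (4.10) and (4.12) give
$$
h_1=-b\big[32\zeta_3\varepsilon^3-560\zeta_5\varepsilon^4-128\big(4p(\zeta_3+\zeta_5)+6a\zeta_3^2-63\zeta_7\big)\varepsilon^5\big].
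$$
The product $-h_1\sin\theta$ equals the coupling-dependent part of the coefficient $c_{3,-1}$ quoted in [11].

**Internal consistency.** The even part of $\mathcal P_{-2}\simeq0$ was not needed above. It reads $(8a\varepsilon^2H_1+s^2\hat h_1)\zeta_2\simeq0$, and our solution satisfies it.

**Fishnet theories.** The first sum in (1.2) was obtained here from the QSC. It agrees, including its coefficient, with the diagrammatic kernel (2.1).

**Numerical data.** At $g=0.1$, $\gamma^+=1$ and $\gamma^-=1/(1+\zeta_3)$, reference [11] reports $\mathrm{Im}\,\Delta=0.029493341$. Substituting these parameters into (1.1) continues their comparison by one line:

| order | $\mathrm{Im}\,\Delta$ | distance from the numerical value |
|---|---|---|
| $g^6$ | 0.029488834 | $4.5\times10^{-6}$ |
| $g^8$ | 0.029493865 | $5.2\times10^{-7}$ |
| $g^{10}$ | 0.029493275 | $6.5\times10^{-8}$ |
| $g^{12}$ (new) | 0.029493350 | $8.6\times10^{-9}$ |

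## 7 Conclusions

We have found the six-loop dimension of $\mathrm{Tr}(\phi_1\phi_1)$ for arbitrary twists, and with it the discriminant of the double-trace beta function through order $g^{14}$. We have also found the complete first correction to the bi-scalar fishnet spectrum.

The system (3.7) is exact, so it can be taken to seven loops, where terms quadratic in $h$ first contribute. It would also be interesting to derive the second sum in (1.2) from Feynman diagrams, since it is the first term not described by either fishnet Lagrangian.

## A Solution of the difference equation

### A.1 Leading order

With $\nu=-s$, the equation $\nabla\vartheta=\nu(\nu+1)\vartheta/v^2$ is solved by an integral transform, as for the Baxter equation of the BFKL problem [13]:
$$
\vartheta_\nu=2v^2\int_0^\infty e^{-vt}\,\mathsf Q_\nu(\coth\tfrac t2)\,dt .
$$
Here $\mathsf Q_\nu$ is the Legendre function of the second kind. Its standard properties give $\vartheta_\nu(0)=1$, $\vartheta_{\nu=0}=1$, the behaviour $\vartheta_\nu\sim\Gamma(1+v)^2\nu^{-2v}$ at large $\nu$, and the recurrence
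$$
\vartheta_{\nu-1}-\vartheta_{\nu+1}=2v\Big(\frac1\nu+\frac1{\nu+1}\Big)\vartheta_\nu .
$$
We solve the recurrence order by order in $v$. The large-$\nu$ behaviour removes the periodic ambiguity, and
$$
\ell=-2v\sum_{k\ge1}\Big[\frac1k-\frac1{k-s}\Big]+2v^2\sum_{k\ge1}(-1)^k\Big[\frac1{(k-s)^2}-\frac1{k^2}\Big]+O(v^3).\tag{A.1}
$$
This gives (5.1) and the $s^4$ term of $M_1$ in (4.6).

### A.2 Expansion in $s$

Consider $\nabla\vartheta=(s^2-s)U\vartheta$, with $U=v^{-2}-2\varepsilon v^{-4}+5\varepsilon^2v^{-6}-14\varepsilon^3v^{-8}+\dots$, and write $U_n=U(v+n)$. The usual determinant formula for a Jost solution gives
$$
\ell=\mathrm{tr}\log\big[\delta_{nm}+(s^2-s)\min(n,m)U_m\big],\qquad n,m\ge1 .
$$
A cutoff affects only the $v$-independent term. Expanding $\ell=\sum_js^jL^{(j)}$, we find
$$
L^{(1)}=-\sum nU_n,\qquad L^{(2)}=\tfrac12\sum U_m-{\sum_{n\le m}}'(n^2U_n-1)U_m,
$$
$$
L^{(3)}=\tfrac16\sum mU_m^2+{\sum_{m\le l}}'mU_mU_l-2{\sum_{n\le m\le l}}'(n^2U_n-1)\,mU_mU_l .
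$$
The prime assigns weight $1/k!$ when $k$ indices coincide.

Equation (3.12) gives $L^{(1)}_2=-k_2$, $L^{(1)}_4=-k_4$ and $L^{(1)}_1=2\zeta_2-20\varepsilon\zeta_4$. Let $\zeta_{i,j}=\sum_{m>n}m^{-i}n^{-j}$ and $\bar\zeta_{i,j}=\zeta_{i,j}+\frac12\zeta_{i+j}$. Then
$$
\begin{aligned}
L^{(2)}_1={}&2\zeta_3-\varepsilon\big[22\bar\zeta_{4,1}+22\bar\zeta_{3,2}+20\bar\zeta_{2,3}-10\zeta_5\big]\\
&+\varepsilon^2\big[230(\bar\zeta_{6,1}+\bar\zeta_{3,4})+232(\bar\zeta_{5,2}+\bar\zeta_{4,3})+210\bar\zeta_{2,5}-105\zeta_7\big],\\
L^{(2)}_3={}&6\bar\zeta_{4,1}+6\bar\zeta_{3,2}+4\bar\zeta_{2,3}-2\zeta_5 .
\end{aligned}
$$

For $L^{(3)}_2$, the order $\varepsilon^0$ follows from (A.1). The order $\varepsilon$ part of $(U_lU_mU_n)_2$ is
$$
-\varepsilon\sum_{i+j+k=4}C_{ijk}\,l^{-2-i}m^{-2-j}n^{-2-k}.
$$
Here $C_{ijk}=40$ for permutations of $(4,0,0)$, $56$ for those of $(2,1,1)$, and $48$ otherwise. The convergent multiple zeta values of weight 7 and fixed depth add up to $\zeta_7$, so
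$$
\begin{aligned}
L^{(3)}_2&=-\tfrac{15}2\zeta_5+2\varepsilon\big[132\zeta_7+8(\zeta_{4,2,1}+\zeta_{3,3,1}+\zeta_{3,2,2}-\zeta_{2,1,4})+8\zeta_{6,1}-4\zeta_{2,5}\big]\\
&=-\tfrac{15}2\zeta_5+\varepsilon\,(168\zeta_7+64\zeta_3\zeta_4).
\end{aligned}
$$

We have used the known reductions [14]
$$
\zeta_{4,1}=2\zeta_5-\zeta_2\zeta_3,\qquad\zeta_{3,2}=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\qquad\zeta_{2,3}=\tfrac92\zeta_5-2\zeta_2\zeta_3,
$$
together with the following ones at weight 7:

| | $\zeta_{6,1}$ | $\zeta_{5,2}$ | $\zeta_{4,3}$ | $\zeta_{3,4}$ | $\zeta_{2,5}$ | $\zeta_{4,2,1}$ | $\zeta_{3,3,1}$ | $\zeta_{3,2,2}$ | $\zeta_{2,1,4}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\zeta_7$ | 3 | −11 | 17 | −18 | 10 | −221/16 | 61/8 | 157/16 | 61/8 |
| $\zeta_2\zeta_5$ | −1 | 5 | −10 | 10 | −4 | 11/2 | −9/2 | −15/2 | −11/2 |
| $\zeta_3\zeta_4$ | −1 | 2 | 0 | 1 | −2 | 7/2 | 0 | 9/4 | 7/4 |

The coefficients $d_n$ in (4.6) follow from the Riccati form of the equation, $d(v)-d(v-1)/[1+d(v-1)]=(s^2-s)U$. Its solution is
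$$
d=s\,\mathcal SU+s^2\Big[\sum_{m,l\ge1}\min(m,l)U_mU_l-\mathcal SU\Big]+O(s^3).
$$

### A.3 Remaining terms

The rest of the potential in (4.5) is
$$
-2H_1U-2(\delta H)(1+d)+A_2w^{-4}+s\,\delta(hU),
$$
and we need it only to first order.

At order $s^0$ it changes $\ell$ by $2H_1L^{(1)}+2\mathcal SH+A_2\nabla^{-1}w^{-4}$. It therefore shifts $\ell_1$ by
$$
(2\zeta_2-28\varepsilon\zeta_4)H_1-4\zeta_4A_2 .
$$
The corresponding shift of $\ell_2$ cancels in $M_2$.

At order $s$ we need only $\ell_2$, at leading order in $\varepsilon$. There are three contributions.

1. The term $-2H_1U$ shifts $s^2-s$ by $-2H_1$. By (A.1) it contributes $-sH_1(12\zeta_3+21\zeta_4)$.

2. For the term with $\delta H$, let $J=\vartheta\,D\vartheta$. The Wronskian identity shows that the change $\ell'$ obeys $\delta\ell'=2\,\mathcal S(J\,\delta H)/J$. Summation by parts gives the order $s$ part
$$
\ell'=4sH_1{\sum_{n\le m}}'\frac n{(v+n)(v+m)^2}.
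$$
Its $v^2$ coefficient is $4sH_1(3\bar\zeta_{4,0}+2\bar\zeta_{3,1}+\bar\zeta_{2,2})=sH_1(12\zeta_3+5\zeta_4)$.

3. The term $s\,\delta(hU)$ gives $\ell'=-sh_1\mathcal Sv^{-3}$ and contributes $-6s\zeta_5h_1$.

Combining these results in $M_n=\ell_n-(-1)^n\hat\ell_n$ gives (4.6).

## References

[1] N. Gromov, V. Kazakov, S. Leurent, D. Volin, arXiv:1305.1939.

[2] O. Lunin, J. Maldacena, hep-th/0502086; S. Frolov, hep-th/0503201; N. Beisert, R. Roiban, hep-th/0505187.

[3] V. Kazakov, S. Leurent, D. Volin, arXiv:1510.02100.

[4] C. Ahn, Z. Bajnok, D. Bombardelli, R. Nepomechie, arXiv:1108.4914.

[5] J. Fokken, C. Sieg, M. Wilhelm, arXiv:1308.4420 and arXiv:1405.6712.

[6] Ö. Gürdoğan, V. Kazakov, arXiv:1512.06704.

[7] D. Grabner, N. Gromov, V. Kazakov, G. Korchemsky, arXiv:1711.04786.

[8] V. Kazakov, E. Olivucci, M. Preti, arXiv:1901.00011.

[9] N. Gromov, V. Kazakov, G. Korchemsky, S. Negro, G. Sizov, arXiv:1706.04167.

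[10] *All-order motivic solutions to the Fishnet Quantum Spectral Curve via Knizhnik–Zamolodchikov equations and the single-valuedness of the spectrum*, arXiv:2612.19008.

[11] F. Levkovich-Maslyuk, M. Preti, *Exploring the ground state spectrum of γ-deformed N=4 SYM*, arXiv:2003.05811.

[12] E. Pomoni, L. Rastelli, arXiv:0805.2261.

[13] L. Faddeev, G. Korchemsky, hep-th/9404173; M. Alfimov, N. Gromov, V. Kazakov, arXiv:1408.2530.

[14] J. Blümlein, D. Broadhurst, J. Vermaseren, arXiv:0907.2557.
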